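\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\bP}{\mathbf P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A weighted Penrose inequality]{An optimal weighted Penrose inequality for generalized apparent horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^3,g,\bk)$ be the asymptotically flat exterior region of an outermost generalized apparent horizon, with mass $m$, and assume the dominant energy condition. For $\bk=\frac h2g$, Dong proved that each horizon component satisfies $|\Sigma|\le16\pi m^2$. We prove the stronger inequality $\int_\Sigma e^D\le16\pi m^2$, where $D(x)$ is the infimum of $\int|h|$ over curves from $x$ to infinity. The weight is optimal, and equality holds only for the time-symmetric Schwarzschild exterior. The theorem extends to all data for which $(\tr\bk)g-\bk$ is pointwise semidefinite. For every other algebraic type of $\bk$, even the unweighted generalized Penrose conjecture fails.
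\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian $3$-manifold $(M,g)$ with a symmetric $2$-tensor $\bk$, and put
\[
\bP=(\tr\bk)g-\bk .
\]
The energy and momentum densities are $16\pi\mu=R+(\tr\bk)^2-|\bk|^2$ and $8\pi J=-\dv\bP$. The dominant energy condition is $\mu\ge|J|$.

We call $(M,g,\bk)$ an \emph{exterior data set} if $M$ is the complement in $\R^3$ of finitely many open balls $B_0,\dots,B_l$ with disjoint closures and $C^{2,\alpha}$ boundaries, $g$ and $\bk$ extend smoothly to $\R^3$, and, with $r=|x|$,
\begin{equation}\label{AF}
g-\delta=O_2(r^{-1}),\quad R=O(r^{-4}),\quad \bk=O_1(r^{-2}),\quad\tr\bk=O(r^{-3}).
\end{equation}
Here $O_j$ includes the corresponding decay of $j$ derivatives. The ADM mass is
\[
m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\sum_{i,j}(g_{ij,j}-g_{jj,i})\frac{x^i}r .
\]

Let $N$ be the $C^2$ boundary of a bounded open set containing all the $B_i$, with outward normal $\nu$ and mean curvature $H$. Note that $\tr_N\bk=\bP(\nu,\nu)$. In the terminology of Bray--Khuri \cite{BK}, $N$ is \emph{generalized trapped} if $H\le|\tr_N\bk|$, and is a \emph{generalized apparent horizon} if equality holds. The horizon $\partial M$ is \emph{outermost} if there is no other such horizon. By Eichmair \cite{E}, every generalized trapped surface lies inside an outermost generalized apparent horizon, which is outer area minimizing.

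The generalized Penrose conjecture of \cite{BK} bounds the area of that horizon by $16\pi m^2$. For $\bk=0$ it is a theorem of Huisken--Ilmanen \cite{HI} for one component, and of Bray \cite{B} for the total area. Carrasco--Mars \cite{CM} showed that it is false for general $\bk$. Dong \cite[Theorem 1.2]{D1} proved
\begin{equation}\label{dong}
m\ge\sqrt{|\Sigma|/16\pi}
\end{equation}
for every component $\Sigma$ when $\bk=\frac h2g$. In \cite{D2} he treated connected horizons when $\bP\ge0$. The exterior regions in these papers have the topology assumed above; see \cite[Lemma 5.8]{D1} and \cite[Section 2.5]{D2}. More recently, OpenAI \cite{O} announced the Penrose inequality for arbitrary $\bk$ in all dimensions, for the least area enclosing a boundary with $H+\tr_{\partial M}\bk\le0$.

These lower bounds depend on area alone. We show that, in Dong's setting, $\bk$ makes an additional explicit contribution. Define
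\begin{equation}\label{D}
D(x)=\inf_\gamma\int_\gamma|\bP(\gamma',\gamma')|\ \ge0,
\end{equation}
where $\gamma$ ranges over unit speed Lipschitz curves in $M$ from $x$ to infinity. If $\bk=\frac h2g$, then $\bP=hg$ and $D(x)=\inf_\gamma\int_\gamma|h|$.

\begin{thm}\label{main}
Let $(M,g,\bk)$ be an exterior data set that satisfies the dominant energy condition and has generalized trapped boundary. Assume that $\bP$ is semidefinite at each point, with a sign that may depend on the point. Let $\Sigma$ be any component of $\partial M$.
\begin{itemize}
\item[(i)] We have $m\ge\inf_S\big(\frac1{16\pi}\int_Se^D\big)^{1/2}$, where $S$ ranges over closed $C^1$ surfaces in $M$ separating $\Sigma$ from infinity.
\item[(ii)] If $\partial M$ is an outermost generalized apparent horizon, then
\begin{equation}\label{weighted}
m\ge\sqrt{\frac1{16\pi}\int_\Sigma e^{D}\,dA}.
\end{equation}
Equality occurs exactly when $\bk\equiv0$ and $(M,g)$ is a Schwarzschild exterior.
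\end{itemize}
\end{thm}

Every tensor $\bk=\frac h2g$ satisfies the algebraic hypothesis. For these tensors the last condition in \eqref{AF} is automatic, because the energy condition gives $2|\nabla h|\le R+\frac32h^2=O(r^{-4})$. Thus (ii) strengthens the main theorems of both \cite{D1} and \cite{D2}. For example, if $|h|\ge h_0$ within distance $\ell$ of $\Sigma$, then the right side of \eqref{dong} can be multiplied by $e^{h_0\ell/2}$. By Jensen's inequality, the average of $D$ over $\Sigma$ is at most $\log(16\pi m^2/|\Sigma|)$.

The weight cannot be improved, even if the whole profile of $h$ is prescribed. In the next theorem, all data are exterior data sets with $\bk=\frac h2g$ that satisfy the dominant energy condition and whose boundary $\Sigma$ is a connected outermost generalized apparent horizon.

\begin{thm}\label{sharp}
\
\begin{itemize}
\item[(a)] Let $A>0$, and let $\eta\not\equiv0$ be a smooth, nonincreasing, compactly supported function on $[0,\infty)$. Among data with $|\Sigma|=A$ and $h=\eta(\dist(\cdot,\Sigma))$,
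\[
\inf16\pi m^2=A\exp\int_0^\infty\eta .
\]
\item[(b)] Let $\phi>0$ be a smooth function on the unit sphere $(S^2,g_0)$ with $(\frac12+\frac1\phi)|\Delta_0\phi|<1$. There is a sequence of data with horizon metric $e^{-\phi}g_0$ such that $D|_\Sigma\to\phi$ uniformly and $16\pi m^2\to\int_\Sigma e^\phi\,dA$.
\end{itemize}
\end{thm}

The algebraic hypothesis is optimal as well. Given a symmetric matrix $k_0$, say that $\bk$ has \emph{type $k_0$} if at each point it is a nonnegative multiple of $k_0$ in some orthonormal frame.

\begin{thm}\label{indef}
Suppose that $(\tr k_0)I-k_0$ has eigenvalues of both signs, and let $c>0$. There is an exterior data set of type $k_0$ that satisfies the dominant energy condition, has connected generalized trapped boundary, and has
\[
m>0,\qquad16\pi m^2<c\,\inf_S|S|,
\]
with $S$ as in Theorem \ref{main}. For $c=1$, the data can be chosen to have type $k_0$ and satisfy the dominant energy condition on all of $\R^3$.
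\end{thm}

\begin{rmk}
Like \eqref{dong}, our inequality concerns one component in dimension three. We have not been able to decide whether \eqref{weighted} holds with the integral taken over a disconnected $\partial M$, or whether it has an analogue in higher dimensions.
\end{rmk}

Our starting point is Dong's $\sigma$-inverse mean curvature flow, which has speed $(H-\sigma(\nu,\nu))^{-1}$, and his two monotone quantities \cite{D1,D2}. We take $\sigma=\pm\bP\ge0$ and replace his quantity $e^{-t}|N_t|$ by $e^{-t}\int_{N_t}e^D$. To keep it monotone across jumps, we construct the flow from a different elliptic regularization. This regularization satisfies the strong maximum principle, so the Geroch type inequality can be proved, up to a small error, before taking any limit.

That computation follows the level set methods of Stern \cite{S}, Hirsch--Kazaras--Khuri \cite{HKK} and Agostiniani--Mantegazza--Mazzieri--Oronzio \cite{AMMO}. The boundary condition on the other horizons comes from \cite{HKK}. Near infinity we use \cite{HI}. The proofs use neither \cite{O} nor the weak theory of \cite{D1,D2}.

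\medskip
\textbf{Outline of the paper.} Section \ref{s2} prepares the data. Section \ref{s3} introduces the regularized problem, and Section \ref{s4} proves its monotonicity formulas. Limits are taken in Section \ref{s5}, and Theorem \ref{main} is proved in Section \ref{s6}. Section \ref{s7} contains the examples. Appendix \ref{app} solves the regularized problem.

\section{The dominant energy condition}\label{s2}

For a symmetric $2$-tensor $\sigma$, set
\[
\mathcal E(g,\sigma)=R+\tfrac12(\tr\sigma)^2-|\sigma|^2-2|\dv\sigma| .
\]
Then $\mathcal E(g,\bP)=16\pi(\mu-|J|)$. If $\tilde g=w^4g$ and $\tilde\sigma=w^2\sigma$, then
\[
w^2\dv_{\tilde g}\tilde\sigma=\dv\sigma+4w^{-1}\big(\sigma-\tfrac12(\tr\sigma)g\big)(\nabla w,\cdot).
\]
Since $|\sigma-\frac12(\tr\sigma)g|\le|\sigma|$, the usual conformal formulas give
\begin{gather}
w^4\mathcal E(\tilde g,\tilde\sigma)\ge\mathcal E(g,\sigma)-8w^{-1}\big(\Delta w+|\sigma||\nabla w|\big),\label{conf}\\
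w^2\tilde H=H+4w^{-1}\partial_\nu w,\qquad w^2\tilde\sigma(\tilde\nu,\tilde\nu)=\sigma(\nu,\nu).\label{confH}
\end{gather}

Until Section \ref{s7} we assume the hypotheses of Theorem \ref{main}. Write $\Sigma_i=\partial B_i$, with $\Sigma=\Sigma_0$, and put $\sigma=\operatorname{sign}(\tr\bP)\,\bP\ge0$.

\begin{lem}\label{flip}
The tensor $\sigma$ is Lipschitz and is $O(r^{-3})$. It satisfies
\begin{equation}\label{hyp}
\mathcal E(g,\sigma)\ge0\ \text{ a.e.},\qquad H\le\sigma(\nu,\nu)\ \text{ on }\partial M.
\end{equation}
The function $D$ is Lipschitz and is $O(r^{-2})$. Wherever it is differentiable,
\begin{equation}\label{dD}
|dD(e)|\le\sigma(e,e)\quad\text{for all unit vectors }e.
\end{equation}
\end{lem}

\begin{proof}
Semidefiniteness gives $|\bP|\le|\tr\bP|=O(r^{-3})$. On any curve, either $\sigma=\pm\bP$ with a fixed sign or $\bP$ has a zero. Hence $\sigma$ is Lipschitz. The sign is locally constant on $\{\bP\ne0\}$, and $\nabla\sigma=\nabla\bP=0$ a.e.\ on $\{\bP=0\}$. This proves \eqref{hyp}. Radial rays give the decay of $D$. Finally, $|D(x)-D(y)|\le\int_\gamma\sigma(\gamma',\gamma')$ for every unit speed curve joining $x$ to $y$.
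\end{proof}

\begin{lem}\label{trunc}
For large $\rho$ there is a pair $(g_\rho,\sigma_\rho)$ satisfying \eqref{hyp} that equals $(g,\sigma)$ on $\{r\le\rho\}$, with $\sigma_\rho\ge0$ Lipschitz and compactly supported. After a dilation of the coordinates, $g_\rho-\delta=O_2(r^{-1})$. The scalar curvature of $g_\rho$ is integrable, and its mass $m_\rho$ tends to $m$ as $\rho\to\infty$.
\end{lem}

\begin{proof}
Let $y(\tau)=\exp(-(\tau-1)^{-1/2})$ for $\tau>1$ and $y=0$ otherwise, so that $y'\ge\frac12\tau^{-3/2}y$. Define $w(r)$ by $w=1$ for $r\le\rho$ and $w'=-\rho^{-1/2}r^{-2}y(r/\rho)$. We have $\Delta w=|\nabla r|^2(w''+2w'/r)+O(r^{-2})|w'|$. For large $\rho$ it follows that
\[
-\Delta w-|\sigma||\nabla w|\ge\tfrac12\rho^{-3/2}r^{-2}y'(r/\rho)\ge0 .
\]
For $r\ge2\rho$ the middle expression is at least $cr^{-7/2}$, with $c>0$ independent of $\rho$.

Let $0\le\zeta\le1$ be a cutoff with $\zeta=1$ for $r\le2\rho$, $\zeta=0$ for $r\ge3\rho$, and $|\nabla\zeta|\le C/\rho$. Then $\mathcal E(g,\zeta\sigma)\ge-Cr^{-4}\mathbf 1_{\{r\ge2\rho\}}$. By \eqref{conf}, the pair $(w^4g,w^2\zeta\sigma)$ satisfies \eqref{hyp} for large $\rho$. Its scalar curvature is $O(r^{-7/2})$. Its mass is $w_\infty^2m+2w_\infty\rho^{-1/2}$, where $w_\infty=\lim_{r\to\infty}w=1+O(\rho^{-3/2})$.
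\end{proof}

In Sections \ref{s3}--\ref{s5}, $(g,\sigma)$ may be the original pair or one of the truncated pairs. There are constants $r_0$ and $\Lambda$, common to all of them, with $|\mathrm{Rm}|+|\sigma|+|\nabla\sigma|\le\Lambda$ and
\begin{equation}\label{spheres}
H_{S_r}>|\nabla\log r|+|\sigma|,\qquad|\nabla\log r|\le1\qquad\text{for }r\ge r_0.
\end{equation}

\section{Elliptic regularization}\label{s3}

For a function $u$ and $0<\eps<1$, write
\[
s=|\nabla u|,\qquad W=\sqrt{s^2+\eps^2},\qquad V=\nabla u/W .
\]
Where $s>0$, put $\nu=\nabla u/s$ and $p=\sigma(\nu,\nu)$. On the part $M_L$ of $M$ inside the sphere $\{r=r_0e^L\}$, consider the problem
\begin{equation}\label{pde}
\begin{cases}
\dv V=|V|(s+p)&\text{in }M_L,\\
u=0\text{ on }\Sigma,\quad u=L\text{ on }\{r=r_0e^L\},\\
u|_{\Sigma_i}\text{ is constant and }\min_{\Sigma_i}\partial_\nu u=0&\text{for }1\le i\le l.
\end{cases}
\end{equation}
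The right side is zero at critical points. The constants are part of the unknown. On $\partial M$, the normal $\nu$ points into $M$.

\begin{rmk}
The regularization in \cite{D1} contains $\sigma(V,V)=|V|^2p$ in place of $|V|p$. In jump regions $|V|$ may stay below $1$, and then a quadratic term need not dominate the linear term $dD(V)$.
\end{rmk}

\begin{lem}\label{exist}
For $0<\eps<\eps(L)$, problem \eqref{pde} has a solution $u\in C^2(M_L)$ that lies in $W^{3,q}_{loc}$ in the interior for all $q<\infty$. It satisfies
\[
0\le u\le L,\qquad u\ge\log(r/r_0)\ \text{ for }r\ge r_0,\qquad s\le C(\Lambda).
\]
\end{lem}

\begin{proof}
This is a Leray--Schauder argument, given in Appendix \ref{app}.
\end{proof}

Call $t\in(0,L)$ \emph{regular} if it is neither a critical value nor a boundary value of $u$. Sard's theorem holds for $W^{3,q}_{loc}$ functions of three variables with $q>3$ \cite{DP}, so almost every $t$ is regular.

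\begin{lem}\label{conn}
For $0<t<L$, the sets $\{u<t\}$ and $\{u>t\}$ are connected. If $t$ is regular, then $\{u=t\}$ is a closed connected surface.
\end{lem}

\begin{proof}
Multiplied by $W$, the equation reads
\begin{equation}\label{nondiv}
\Delta u-\nabla^2u(V,V)=s(s+p).
\end{equation}
The strong maximum principle and the Hopf lemma therefore apply.

On a component of $\{u<t\}$ that does not contain $\Sigma$, the minimum of $u$ must be attained on some $\Sigma_i$ with $i\ge1$. Then $\partial_\nu u>0$ at every point of $\Sigma_i$, contrary to \eqref{pde}. Likewise, a component of $\{u>t\}$ that misses the outer sphere would give $\partial_\nu u<0$ on some $\Sigma_i$.

For the last assertion, recall that a closed surface in $\R^3$ with $j$ components has $j+1$ complementary components.
\end{proof}

\section{Monotonicity formulas}\label{s4}

Let $u$ be a solution given by Lemma \ref{exist}.

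\subsection{The weighted area}
For a Lipschitz function $\varphi$, the equation gives
\[
\dv(e^{-u}\varphi V)=e^{-u}\big(\varphi|V|p+d\varphi(V)\big).
\]
On $\partial M$ we have $\langle V,\nu\rangle=|V|$. Define
\begin{equation}\label{A}
A^\varphi_u(t)=\int_{\partial M\cap\{u<t\}}e^{-u}\varphi|V|+\int_{\{u<t\}}e^{-u}\big(\varphi|V|p+d\varphi(V)\big).
\end{equation}
By the divergence theorem, $A^\varphi_u(t)=e^{-t}\int_{\{u=t\}}\varphi|V|$ for regular $t$.

The function $A^1_u$ is nondecreasing. By \eqref{dD}, so is $A_u^{e^D}$, as long as the pair agrees with the original one on $\{u<t\}$.

\subsection{The Geroch type inequality}
On $\{s>0\}$, let $\II$, $H$ and $K$ be the second fundamental form, mean curvature and Gauss curvature of the level sets. Let $\sigma^T$ be the restriction of $\sigma$ to them, and let $\omega$ be the tangential part of $\sigma(\nu,\cdot)$. Set
\[
b=\tr\sigma^T\ge0,\qquad\lambda=\eps^2/W^2\le1,\qquad\xi=s+p-H .
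\]
Since $\dv V=|V|H+\eps^2W^{-3}\partial_\nu s$, the equation is equivalent to
\begin{equation}\label{xi}
\partial_\nu s=s\xi/\lambda .
\end{equation}
Define
\begin{gather*}
\mathcal Q=\frac{s\xi^2}{2\lambda}+\frac{|\nabla^Ts+s\omega|^2}s+\frac{bs^2}2,\qquad
Q_u(t)=\frac1{8\pi}\int_{\{u<t,\ s>0\}}\mathcal Q,\\
Z=e^{u/2}\Big(\nabla s-(\Delta u)\nu+\sigma(\nabla u,\cdot)+\tfrac12s^2\nu\Big).
\end{gather*}
From $\Delta u=sH+\partial_\nu s$ we obtain
\begin{equation}\label{Znu}
e^{-u/2}\langle Z,\nu\rangle=s(p-H)+\tfrac12s^2=s\xi-\tfrac12s^2 .
\end{equation}

\begin{lem}\label{divZ}
Almost everywhere on $\{s>0\}$,
\[
e^{-u/2}\dv Z\ge\mathcal Q-sK-C\lambda s\ge-C's,
\]
where $C$ and $C'$ depend only on $\Lambda$.
\end{lem}

\begin{proof}
Bochner's formula and the Gauss equation give
\[
\dv\big(\nabla s-(\Delta u)\nu\big)=\frac s2\Big(R-2K+|\mathring\II|^2-\frac{H^2}2\Big)+\frac{|\nabla^Ts|^2}s-H\partial_\nu s .
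\]
For the other two terms of $Z$,
\begin{align*}
\dv\big(\sigma(\nabla u,\cdot)\big)&=s(\dv\sigma)(\nu)+p\,\partial_\nu s+2\langle\omega,\nabla^Ts\rangle+s\langle\mathring\sigma^T,\mathring\II\rangle+\tfrac12sbH,\\
\dv\big(\tfrac12s^2\nu\big)&=s\,\partial_\nu s+\tfrac12s^2H .
\end{align*}
The energy condition in \eqref{hyp} implies
\[
R+2(\dv\sigma)(\nu)\ge|\sigma|^2-\tfrac12(\tr\sigma)^2=\tfrac12p^2-pb+2|\omega|^2+|\mathring\sigma^T|^2 .
\]
By \eqref{Znu}, differentiating the factor $e^{u/2}$ contributes $\frac s2(s\xi-\frac12s^2)$. We add these terms, substitute $H=s+p-\xi$, and discard $\frac s2|\mathring\II+\mathring\sigma^T|^2$. The result is
\[
e^{-u/2}\dv Z\ge-sK+\frac{|\nabla^Ts+s\omega|^2}s+\frac{bs^2}2+\xi\,\partial_\nu s-\frac{s\xi^2}4+\frac{s\xi}2(s+p-b).
\]
By \eqref{xi} and $\lambda\le1$, the last three terms add up to at least
\[
\frac{s\xi^2}{2\lambda}-\frac{\lambda s}4(s+p-b)^2 .
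\]
Since $s\le C(\Lambda)$, this proves the first inequality. The second follows from $K\le\frac14H^2+C\le\frac12\xi^2+C$.
\end{proof}

\begin{prop}\label{geroch}
There is a function $e_u\ge0$ with $\int_0^Le_u\le C(L)\eps$ such that, for almost every $t\in(0,L)$,
\[
e^{t/2}\Big(1-\frac1{16\pi}\int_{\{u=t\}}s^2\Big)\ge1+Q_u(t)-e_u(t).
\]
The constant $C(L)$ does not depend on $\eps$.
\end{prop}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_\kappa=\chi(s/\kappa)$. By \eqref{nondiv}, $|\Delta u|\le C_us$, with a constant depending on $u$. Hence
\[
e^{-u/2}\langle Z,\nabla\chi_\kappa\rangle\ge\kappa^{-1}\chi'(s/\kappa)\big(|\nabla s|^2-C_us|\nabla s|\big)\ge-C_u\kappa .
\]
The field $\chi_\kappa Z$ is continuous on $M_L$ and locally $W^{1,q}$ in the interior. Its divergence is bounded below.

Apply the divergence theorem to this field on $\{u<t\}$, where $t$ is regular or $t=L$. At points of $\partial M$ with $s>0$, the two meanings of $\nu$ agree, and $\langle Z,\nu\rangle\ge0$ by \eqref{hyp} and \eqref{Znu}. Letting $\kappa\to0$ and using Fatou's lemma, we obtain
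\[
\int_{\{u=t\}}\langle Z,\nu\rangle\ge\int_{\{u<t,\ s>0\}}\dv Z .
\]
The second bound in Lemma \ref{divZ} allows us to apply the coarea formula on the right. On regular levels $\int K\le4\pi$, by Lemma \ref{conn} and the Gauss--Bonnet theorem. Also $\lambda s\le\eps$. Therefore
\begin{equation}\label{int}
e^{t/2}\int_{\{u=t\}}\big(s\xi-\tfrac12s^2\big)\ge-8\pi(e^{t/2}-1)+8\pi Q_u(t)-C(L)\eps .
\end{equation}

For $t=L$ the level set is the outer sphere, so the left side is bounded independently of $\eps$. Thus $Q_u(L)\le C(L)$. Since $\lambda s^2\le\eps^2$,
\[
\int_0^L\!\!\int_{\{u=t\}}s|\xi|=\int s^2|\xi|\le\Big(\int\frac{s\xi^2}\lambda\Big)^{1/2}\Big(\int\lambda s^3\Big)^{1/2}\le C(L)\eps .
\]
Now divide \eqref{int} by $8\pi$.
\end{proof}

\section{The limiting flow}\label{s5}

An \emph{approximating sequence} for $(g,\sigma)$ is a sequence $u_j$ of solutions from Lemma \ref{exist} with
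\[
L_j\to\infty,\qquad\eps_j\to0,\qquad\int_0^{L_j}e_{u_j}\to0 .
\]
We allow $u_j$ to solve \eqref{pde} for a truncated pair depending on $j$, provided that on each compact set these pairs eventually equal $(g,\sigma)$. Quantities attached to $u_j$ carry the index $j$.

A subsequence converges locally uniformly to a proper Lipschitz function $u\ge0$. It has a constant value $c_i$ on each $\Sigma_i$, and $c_0=0$. Extend $u$ by $c_i$ to $B_i$, and set
\[
E_t=\{u<t\},\quad N_t=\partial E_t,\quad E_t^+=\operatorname{int}\{u\le t\},\quad N_t^+=\partial E_t^+ .
\]
From now on $\nu$, $p$ and $b$ refer to $u$, on the set $G=\{\nabla u\ne0\}$.

\begin{lem}\label{limit}
After passing to a further subsequence, the following hold.
\begin{itemize}
\item[(a)] $V_j\to\nu$ a.e.\ on $G$. Moreover $s_j\rightharpoonup|\nabla u|$ and $s_j^2\rightharpoonup\theta|\nabla u|$ weakly-$*$, for a bounded function $\theta\ge0$.
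\item[(b)] There is a function $F$ with $|\nabla u|\le F\le|\nabla u|+|\sigma|$ such that $E_t$ and $E_t^+$ minimize $|\partial^*E|-\int_EF$ under compact perturbations in the interior of $M$.
\item[(c)] $N_t$ for $t>0$ and $N_t^+$ for $t\ge0$ are connected $C^{1,\alpha}$ surfaces. In the $C^1$ sense, $N_\tau\to N_t$ as $\tau\nearrow t$, and $N_\tau\to N_t^+$ as $\tau\searrow t$.
\item[(d)] For almost every $t$, the weak mean curvature of $N_t$ is $\theta+p$.
\item[(e)] For almost every $t$ we have $A^1_j(t)\to e^{-t}|N_t|$. If $(g,\sigma)$ is the original pair, then also $A_j^{e^D}(t)\to e^{-t}\int_{N_t}e^D$.
\item[(f)] For every $T\ge0$ and almost every $t>T$,
\[
e^{t/2}\Big(1-\frac1{16\pi}\int_{N_t}\theta^2\Big)\ge1+\limsup_jQ_j(T).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume that $V_j$, $\dv V_j$, $s_j$, $s_j^2$ and $s_j^3$ converge weakly-$*$. Denote the first three limits by $V$, $F$ and $\bar s$. In the sense of distributions,
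\[
\langle V_j,\nabla u_j\rangle=\dv(u_jV_j)-u_j\dv V_j\longrightarrow\langle V,\nabla u\rangle .
\]
The left side differs from $s_j$ by at most $\eps_j$. Hence
\[
|\nabla u|\le\bar s=\langle V,\nabla u\rangle\le|\nabla u| .
\]
So $V=\nu$ on $G$. Since $|V_j|\le1$, the convergence on $G$ is strong in $L^2_{loc}$, and it holds a.e.\ along a subsequence. Off $G$ we have $s_j\to0$ in $L^1_{loc}$. The function $\theta$ exists because $s_j^2\le Cs_j$.

(b) The bounds on $F$ follow from \eqref{pde} and (a). If $v-u$ is Lipschitz with compact support in the interior of $M$, then
\[
\int\big(|\nabla v|-|\nabla u|\big)\ge\int\langle V,\nabla(v-u)\rangle=-\int(v-u)F .
\]
The statement for sets follows by the coarea argument of \cite[Lemma 1.1]{HI}.

(c) If $t\notin\{c_i\}$, then $N_t$ is disjoint from $\partial M$. By approximation, $E_t$ then minimizes among all competitors that agree with it on the balls $B_i$. In dimension three, minimizers of such a functional with bounded $F$ and a $C^2$ obstacle satisfy uniform local $C^{1,\alpha}$ estimates \cite[Theorem 1.3]{HI}. Applied to $E_t$ or its complement, this gives the regularity and the convergence.

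By Lemma \ref{conn}, two points of $\{u<t\}\cap M$ are joined within $\{u_j<t'\}$ for some $t'<t$ and all large $j$. That set eventually lies in $E_t$, so $E_t$ is connected. In the same way, each point of $\{u>t\}$ can be joined within $\{u>t\}$ to the region $\{r>r_0e^t\}$. Thus $N_t$ is connected whenever $\{u=t\}$ has empty interior. The remaining surfaces are $C^1$ limits of these.

(d) Let $X$ be a vector field with compact support in the interior of $M$. Since $\nabla W_j=\nabla^2u_j(V_j,\cdot)$, integration by parts gives
\[
\int W_j\big(\dv X-\langle\nabla_{V_j}X,V_j\rangle\big)=\int(s_j+p_j)s_j\langle V_j,X\rangle .
\]
By (a), the limit is
\[
\int|\nabla u|\big(\dv X-\langle\nabla_\nu X,\nu\rangle\big)=\int|\nabla u|(\theta+p)\langle\nu,X\rangle .
\]
This identity extends to Lipschitz $X$. Replace $X$ by $\eta(u)X$ with $\eta\in C_c^\infty(0,\infty)$ and use the coarea formula. Letting $X$ run through a countable dense family proves (d).

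(e) For $\eta\in C_c(0,\infty)$,
\[
\int\eta A_j^\varphi\,dt=\int\eta(u_j)e^{-u_j}\varphi\langle V_j,\nabla u_j\rangle\longrightarrow\int\eta(t)e^{-t}\int_{N_t}\varphi\ dt .
\]
For monotone functions, this weak convergence implies convergence a.e.

(f) Since $s_j(s_j-\theta)^2\ge0$, the weak limit of $s_j^3$ is at least $\theta^2|\nabla u|$. Multiply the inequality of Proposition \ref{geroch} by a nonnegative $\eta\in C_c(T,\infty)$ and integrate in $t$. Then use the coarea formula and let $j\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\subsection{Comparison with the mass}
We use the following consequence of the Geroch Monotonicity Formula 5.8 and the Asymptotic Comparison Lemma 7.4 of \cite{HI}.

\begin{thm}[Huisken--Ilmanen]\label{HI}
Let $g$ be a metric on $\R^3$ with $g-\delta=O_2(r^{-1})$ and integrable scalar curvature. Suppose that, outside a compact set, $R\ge0$ and $u$ is a proper weak solution of inverse mean curvature flow whose level surfaces $N_t$ are connected. Then for all large $t$,
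\[
\sqrt{\frac{|N_t|}{16\pi}}\Big(1-\frac1{16\pi}\int_{N_t}H^2\Big)\le m(g).
\]
\end{thm}

\begin{prop}\label{mass}
The original pair has an approximating sequence such that, for every $T>0$,
\[
\limsup_j\sqrt{\frac{A_j^1(T)}{16\pi}}\,\big(1+Q_j(T)\big)\le m .
\]
\end{prop}

\begin{proof}
Fix $\rho$ and $T$. Take an approximating sequence of solutions for the single pair $(g_\rho,\sigma_\rho)$, and apply Lemma \ref{limit}. Outside $\supp\sigma_\rho$ we have $R\ge0$ and $F=|\nabla u|$. There (b) is the definition of a weak solution of inverse mean curvature flow, and $H=\theta$ by (d).

Apply Theorem \ref{HI} at a large time $t>T$ at which (d), (e) and (f) hold. Since $A_j^1$ is monotone, we obtain
\[
\limsup_j\sqrt{A_j^1(T)/16\pi}\,\big(1+Q_j(T)\big)\le m_\rho .
\]

Now let $\rho=T=n$, and select one member of this sequence with
\[
L>n,\qquad\eps<\frac1n,\qquad\int e_u<\frac1n,\qquad\sqrt{\frac{A^1_u(n)}{16\pi}}\big(1+Q_u(n)\big)\le m_n+\frac1n .
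\]
The selected solutions have the required property, because $m_n\to m$ and both $A^1_u$ and $Q_u$ are nondecreasing.
\end{proof}

\subsection{The inequality}
Apply Lemma \ref{limit} to the sequence of Proposition \ref{mass}, and set
\[
\Phi(t)=e^{-t}\int_{N_t}e^D,\qquad q=\sup_T\limsup_jQ_j(T).
\]
By (e), $\Phi$ is nondecreasing outside a null set of times. By the left continuity in (c), it is nondecreasing for all $t>0$. As $t\to\infty$, the surfaces $N_t$ leave every compact set, so $\sup_{N_t}D\to0$. Proposition \ref{mass} and (e) now give
\begin{equation}\label{chain}
m\ge(1+q)\sqrt{\frac{\Phi(\infty)}{16\pi}}\ge\sqrt{\frac{\Phi(0+)}{16\pi}}.
\end{equation}
Each $N_t$ separates $\Sigma$ from infinity. This proves (i).

Suppose now that $\partial M$ is an outermost generalized apparent horizon. We use the following observation twice.
\begin{quote}
$(*)$ If $N_t^+$ is $C^2$ and satisfies $H=\sigma(\nu,\nu)$, then $E_t^+$ is a union of some of the balls $B_i$.
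\end{quote}
Indeed, the balls with $c_i>t$ have positive distance from $E_t^+$. Their union with $E_t^+$ is bounded by a generalized apparent horizon, which must be $\partial M$.

By (f), $\int_{N_t}\theta^2\le16\pi(1-e^{-t/2})$ for almost every $t$. Let $t\searrow0$ in (d), using (c). We find that $N_0^+$ has weak mean curvature $\sigma(\nu,\nu)$, so it is $C^{2,\alpha}$ by Schauder theory. By $(*)$ and connectedness, $N_0^+=\Sigma$. Hence $\Phi(0+)=\int_\Sigma e^D$, and \eqref{weighted} follows from \eqref{chain}.

\subsection{The case of equality}
Assume that equality holds in \eqref{weighted}. By \eqref{chain}, $\Phi$ is constant and $q=0$. In particular, $\mathcal Q_j\to0$ in $L^1_{loc}$.

1. \emph{The tensor $\sigma$ vanishes on the flow.} Since $b_js_j^2\to0$ in $L^1_{loc}$, Lemma \ref{limit}(a) gives $b=0$ a.e.\ on $G$. As $\sigma\ge0$, this means $\sigma=p\,\nu\otimes\nu$ there. Apply \eqref{dD} to $e\cos a+\nu\sin a$, where $e\perp\nu$ is a unit vector. Taking $a=0$ and then letting $a\to0$, we obtain $dD=0$ a.e.\ on $G$.

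Since $\Phi$ is constant, \eqref{A} and (e) show that the nonnegative functions $|V_j|p_j+dD(V_j)$ tend to zero in $L^1_{loc}(\{u>0\})$. So $p=0$ a.e.\ on $G$. By the coarea formula and (c), $\sigma$ vanishes on every $N_t$ and every $N_t^+$.

2. \emph{The surfaces have constant mean curvature.} We have
\[
|d(s_j\,du_j)|=s_j|\nabla^Ts_j|\le s_j^{3/2}\mathcal Q_j^{1/2}+s_j^2|\sigma| .
\]
Both terms on the right tend to zero in $L^1_{loc}$, the second by (a) and Step 1. Also $s_j\,du_j\rightharpoonup\theta\,du$, so the form $\theta\,du$ is closed.

Test it against $\eta(u)\beta$, where $\beta$ is a smooth $1$-form. The coarea formula gives $\int_{N_t}\theta\,d\beta=0$ for almost every $t$ and all $\beta$. Thus $H=\theta$ is constant on almost every $N_t$. By (c) and elliptic regularity, every $N_t^+$ is smooth with constant mean curvature $H\ge0$.

3. \emph{There are no jumps.} Suppose that $E_t^+\ne E_t$ for some $t>0$. Both boundaries are connected, so $N_t^+\setminus N_t$ is a nonempty open subset of $N_t^+$. If this subset lies in $\partial M$, then $H=\sigma(\nu,\nu)=0$ on it.

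Otherwise it contains an interior point of $M$. Near that point $u\equiv t$ on $E_t^+$, and so $F\le|\sigma|\le C\dist(\cdot,N_t^+)$ on that side. Inward variations in (b) then give $H\le0$.

In both cases $H\equiv0\equiv\sigma(\nu,\nu)$ on $N_t^+$. This contradicts $(*)$, because $E_t^+$ contains a neighborhood of $\Sigma$.

4. \emph{Conclusion.} Since there are no jumps and $E_0^+=B_0$, there are no other balls, and $u$ is not constant on any open subset of $M$. So $\bigcup_tN_t$ is dense in $M$. By Step 1, $\bk\equiv0$, and hence $D\equiv0$.

Now $R\ge0$, the boundary $\Sigma$ is minimal and outer minimizing, and $16\pi m^2=|\Sigma|$. By the rigidity in the Riemannian Penrose inequality \cite{HI,B}, $(M,g)$ is a Schwarzschild exterior. The converse is immediate. This proves Theorem \ref{main}.\qed

\section{Optimality}\label{s7}

\subsection{Proof of Theorem \ref{sharp}}
We use a collar of almost marginal spheres, in the spirit of the minimal collars of Mantoulidis--Schoen \cite{MS}.

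Let $\phi$ be as in (b), and let $a_0>0$. Let $\eta_0$ be smooth and nonincreasing on $[0,\infty)$, with support in $[0,z_1]$ and integral $1$. Put $\beta(z)=\int_z^\infty\eta_0$. Choose a cutoff $0\le\chi(z)\le1$ equal to $1$ for $z\le z_1$ and to $0$ for $z\ge z_1+1$. On $[0,z_1+2]\times S^2$, set
\[
f=\chi\phi+1-\chi,\qquad a=a_0+\kappa z^2,\qquad g=f^2dz^2+a^2e^{-\beta\phi}g_0,\qquad h=\eta_0(z).
\]
The leaves are umbilic, with $H=h+2a'/(af)$. The scalar curvature is
\[
R=2K-2f^{-1}\Delta_zf-2\partial_\nu H-\tfrac32H^2,
\]
where $\Delta_z$ is the Laplacian of the leaf. For $\kappa=0$ this gives
\[
R+\tfrac32h^2-2|\nabla h|=\frac{2e^{\beta\phi}}{a_0^2}\Big(1+\frac\beta2\Delta_0\phi-\frac{\Delta_0f}f\Big)>0,
\]
since $|\Delta_0f|/f\le|\Delta_0\phi|/\phi$. So the dominant energy condition holds for small $\kappa>0$.

For $z\ge z_1+1$, the metric has the form $(1-2\mathfrak m(a)/a)^{-1}da^2+a^2g_0$, with $2\mathfrak m<a$ and $\mathfrak m'=a^2R/4>0$. Multiply $\mathfrak m'$ by a cutoff in this interval, and continue $\mathfrak m$ as a constant. This attaches a Schwarzschild end while keeping $R\ge0$. Its mass tends to $a_0/2$ as $\kappa\to0$. We have $H=h$ on $\Sigma=\{z=0\}$ and $H>h$ on all other leaves, so $\Sigma$ is outermost by the maximum principle.

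For (a), take $\phi\equiv\int\eta$, $\eta_0(z)=\eta(\phi z)$ and $4\pi a_0^2=Ae^\phi$. Then $|\Sigma|=A$, $h=\eta(\dist(\cdot,\Sigma))$, and $16\pi m^2\to Ae^\phi$. Conversely, all data in (a) have $D\ge\int\eta$ on $\Sigma$. So Theorem \ref{main} gives the matching lower bound.

For (b), take $a_0=1$, replace $\eta_0(z)$ by $n\eta_0(nz)$, and choose admissible $\kappa=\kappa_n\to0$. Then $16\pi m^2\to4\pi=\int_\Sigma e^\phi\,dA$. The $z$-lines show that $D\le\phi$ on $\Sigma$.

For the reverse bound, fix $z_*$ with $\eta_0(z_*)>0$. Let $\gamma$ be a curve from $x\in\Sigma$ with $\int_\gamma h\le2\max\phi$. Its length before it first reaches $\{z=z_*/n\}$ is $O(1/n)$. Therefore
\[
\int_\gamma h\ge\big(\phi(x)-O(1/n)\big)\int_0^{z_*}\eta_0 .
\]
The last integral can be made as close to $1$ as we wish. Hence $D|_\Sigma\to\phi$ uniformly.\qed

\subsection{Proof of Theorem \ref{indef}}
Let $\lambda_1>0>\lambda_2$ and $\lambda_3$ be the eigenvalues of $(\tr k_0)I-k_0$. Let $\mathcal C$ be the set of nonnegative multiples of symmetric matrices with these eigenvalues. It suffices to construct data with $\bP\in\mathcal C$ everywhere.

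1. \emph{A tensor with small divergence.} Take polar coordinates $(\varrho,\vartheta)$ in the $(x_2,x_3)$-plane, centered at $(0,-1)$. Put $\alpha=1-\lambda_2/\lambda_1>1$ and
\[
T_0=\varrho^{-\alpha}\big(\lambda_1\,e_\varrho\otimes e_\varrho+\lambda_2\,e_\vartheta\otimes e_\vartheta+\lambda_3\,e_1\otimes e_1\big).
\]
Then $\dv T_0=\varrho^{-\alpha-1}((1-\alpha)\lambda_1-\lambda_2)e_\varrho=0$.

Multiply $T_0$ by three cutoffs: one at $\varrho\sim\ell_1$, one at $|x_1|\sim\ell_2$, and one that removes the singularity inside $\{\varrho<1/2\}$. The resulting smooth, compactly supported field $T$ satisfies
\[
\int_{\{x_3>0\}}|\dv T|\le C\ell_2\ell_1^{1-\alpha}+C(\ell_1),\qquad\int_{\{x_3=0\}}|T_{33}|\ge\ell_2/C .
\]
Take $\ell_1$ large and then $\ell_2$ large, and rescale. We obtain a field $T$ with values in $\mathcal C$, supported in $\{|x|<1\}$, for which the first integral is less than $1/32$ and the second equals $2$.

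Choose smooth functions $f,\beta\ge0$, supported in $\{|x|<1\}$, with
\begin{gather*}
f>8|\dv T|\ \text{ on }\supp T,\qquad\int_{\{x_3>0\}}f=\tfrac14,\\
|T_{33}|>\beta\ \text{ on }\supp\beta,\qquad\int_{\{x_3=0\}}\beta=1 .
\end{gather*}
Write $f_-=\int_{\{x_3<0\}}f$.

2. \emph{Distribution over the unit sphere.} Let $\{x_j\}$ be a maximal $2\eps$-separated subset of $S^2$. Let $\theta_j\eps^2$ be the area of the Voronoi cell of $x_j$, so that $C^{-1}\le\theta_j\le C$. Choose rotations $O_j$ with $O_je_3=x_j$, and write $y_j=O_j^{-1}(x-x_j)/\eps$. Define
\[
T_\eps=\sum_j\theta_jO_jT(y_j)O_j^{-1},\qquad\beta_\eps=\sum_j\theta_j\beta(y_j),\qquad f_\eps=\frac1\eps\sum_j\theta_jf(y_j).
\]
The summands have disjoint supports, so $T_\eps$ is uniformly bounded and takes values in $\mathcal C$. For small $\eps$,
\begin{equation}\label{cells}
|T_\eps(\nu,\nu)|\ge\beta_\eps\ \text{ on }S^2,\qquad f_\eps-8|\dv T_\eps|\ge\frac1{C\eps}\ \text{ on }\supp T_\eps .
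\end{equation}
As $\eps\to0$, we have $\beta_\eps\,dA\rightharpoonup dA$. The parts of $f_\eps\,dx$ outside and inside $S^2$ converge weakly to $\frac14dA$ and $f_-\,dA$, respectively.

3. \emph{A potential.} Let $\Gamma=1/(4\pi|x|)$, and let $\mathcal B=\partial_r+\frac12$, evaluated on $S^2$ from outside. For $|y|\ne1$, and for a smooth density $\varsigma$ on $S^2$,
\[
\mathcal B\,\Gamma(\cdot-y)(x)=\frac{|y|^2-1}{8\pi|x-y|^3},\qquad\mathcal B(\Gamma*\varsigma\,dA)=-\frac\varsigma2 .
\]
Up to sign, the first expression is half the Poisson kernel. So the functions $\pi_\eps=2\mathcal B(\Gamma*f_\eps)$ are uniformly bounded and converge weakly to $\frac14-f_-$.

For $0<t<1$, put
\[
\varsigma_\eps=1+t\big(\tfrac12+\pi_\eps-2\beta_\eps\big),\qquad v=1+\Gamma*(tf_\eps\,dx+\varsigma_\eps\,dA).
\]
Then $\mathcal Bv=t(\beta_\eps-\frac14)$. The source measures converge weakly to $(1-t)dA$, and their total variation on any ball of radius $\varrho$ is at most $C\varrho^2$. Hence
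\[
v\to1+\frac{1-t}{\max(r,1)}\quad\text{uniformly on }\R^3 .
\]
In particular, $\frac12<v<2$ for small $\eps$.

4. \emph{The data.} Fix $\gamma$ with $1-t/8<\gamma<1$. Put $w=v^\gamma$, $g=w^4\delta$ and $\bP=8tw^2T_\eps$. By \eqref{confH} and \eqref{cells}, on $S^2$ we have
\[
w^2H=2(1-\gamma)+\frac{4\gamma}v\,\mathcal Bv<8t\beta_\eps\le w^2|\tr_{S^2}\bk| .
\]

To make $v$ smooth on $\R^3$, replace $\varsigma_\eps\,dA$ by a smooth average of its images under dilations with ratios slightly below $1$. The change in $v$ is arbitrarily small in $C^0(\R^3)$ and in $C^1(\{r\ge1\})$. So the strict inequality above persists.

We have $-\Delta v\ge tf_\eps$ on $\{r\ge1\}$. If $t$ is small, then $\varsigma_\eps>0$, and the same inequality holds on $\R^3$. Wherever it holds, use the identity
\[
-\frac{\Delta w}w=-\gamma\frac{\Delta v}v+\frac{1-\gamma}\gamma\frac{|\nabla w|^2}{w^2}
\]
to absorb the gradient term in \eqref{conf}. This gives
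\[
w^4\mathcal E(g,\bP)\ge2t\big(f_\eps-8|\dv T_\eps|\big)-C(\gamma)|T_\eps|^2 .
\]
By \eqref{cells}, the right side is nonnegative for small $\eps$. The decay conditions \eqref{AF} hold because $v$ is harmonic and $\bk=0$ near infinity.

Finally, let $\eps\to0$ and then $\gamma\to1$, and put $a=1-t$. The mass tends to $2a$. On $\{r\ge1\}$ the metric tends uniformly to $(1+a/r)^4\delta$, in which the coordinate spheres are mean convex. Thus $\inf_S|S|\to4\pi(1+a)^4$, and
\[
\frac{16\pi m^2}{\inf_S|S|}\longrightarrow\frac{16a^2}{(1+a)^4}.
\]
This limit is less than $1$ for every $t\in(0,1)$, and it tends to $0$ as $t\to1$.\qed

\begin{rmk}
For $t$ slightly above $1$, the exterior construction gives $m<0$. This conflicts with the positive mass theorem for generalized trapped boundaries stated in \cite{K}, whose spinor boundary condition switches where $\tr_\Sigma\bk$ changes sign. We use neither that range of $t$ nor \cite{K}.
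\end{rmk}

\appendix
\section{Solving the regularized problem}\label{app}

We prove Lemma \ref{exist}. For $0<\eps'\le\eps$, we first solve
\begin{equation}\label{pde2}
\dv V=\Psi(x,\nabla u):=\frac1W\Big(s^2+\frac{\sigma(\nabla u,\nabla u)}{\sqrt{s^2+\eps'^2}}\Big)
\end{equation}
with the boundary conditions of \eqref{pde}.

1. \emph{A linear problem.} Given $v\in C^{1,\beta}(M_L)$, consider
\[
\Delta u-\frac{\nabla^2u(\nabla v,\nabla v)}{|\nabla v|^2+\eps^2}=\langle\nabla v,\nabla u\rangle+\frac{\sigma(\nabla v,\nabla u)}{\sqrt{|\nabla v|^2+\eps'^2}} .
\]
Impose the Dirichlet values $0$ on $\Sigma$, $L$ on the outer sphere, and $c_i\in[0,L]$ on $\Sigma_i$. The number $\min_{\Sigma_i}\partial_\nu u$ depends continuously on $(c_1,\dots,c_l)$. It is nonnegative when $c_i=0$ and nonpositive when $c_i=L$. By the Poincar\'e--Miranda theorem, all these minima vanish for some choice of the $c_i$.

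This choice is unique. If the difference $u-u'$ of two solutions had a positive maximum, it would be attained on some $\Sigma_i$ with $i\ge1$. The Hopf lemma would give $\partial_\nu u<\partial_\nu u'$ on all of $\Sigma_i$, although both have minimum zero.

By uniqueness and Schauder estimates, $\mathcal Tv=u$ defines a continuous compact map on $C^{1,\beta}$. If $u=\tau\mathcal Tu$ with $\tau\in[0,1]$, then $u$ solves \eqref{pde2} with outer value $\tau L$, and $0\le u\le\tau L$. We now bound $\nabla u$ for all such solutions.

2. \emph{Boundary gradient estimates.} Let $\psi$ be a fixed $C^2$ function without critical points on a compact set. As $\eps\to0$, the quantity $\dv V-\Psi$ computed for $\psi$ converges uniformly to $H-|\nabla\psi|-\sigma(\nu,\nu)$, where $H$ and $\nu$ refer to the level sets of $\psi$.

By \eqref{spheres}, $\log(r/r_0)-(1-\tau)L$ is therefore a strict subsolution on $\{r_0\le r\le r_0e^L\}$ for $\eps<\eps(L)$. It lies below $u$, and so $s\le1$ on the outer sphere.

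Let $d=\dist(\cdot,\Sigma_i)$, where $0\le i\le l$. By \eqref{hyp}, there is a small $d_0>0$ such that $\Delta d<1+\sigma(\nabla d,\nabla d)$ for $d\le d_0$. For $\eps<\eps(L)$, the function $\psi=d/(1-d/d_0)$ is then a strict supersolution on $\{d<d_0,\ \psi\le L\}$. Thus $u\le u|_{\Sigma_i}+\psi$ there, and $0\le\partial_\nu u\le1$ on $\Sigma_i$.

3. \emph{The interior gradient estimate.} Since $\sigma$ is Lipschitz, $u\in W^{3,q}_{loc}$. Almost everywhere,
\[
\dv(\nabla_VV)=V(\dv V)+\tr\big((\nabla V)^2\big)+\Ric(V,V).
\]
Let $\mathbf a=(I-V\otimes V)/W$, which is positive definite. Then $\nabla V=\mathbf a\nabla^2u$ has real eigenvalues, and $\nabla_VV=\mathbf a\nabla W$. On $\{W\ge2\}$ it follows that
\[
\tr\big((\nabla V)^2\big)\ge\tfrac13\Psi^2\ge\tfrac13(W-1)^2,\qquad V(\dv V)\ge-C-C|\nabla W|,
\]
with $C=C(\Lambda)$. So $\dv(\mathbf a\nabla W)\ge-C|\nabla W|$ wherever $W$ exceeds a constant depending only on $\Lambda$. The weak maximum principle and Step 2 give $W\le C(\Lambda)$.

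4. \emph{Conclusion.} For fixed $\eps$, the equation is now uniformly elliptic. The global H\"older gradient estimate \cite[Theorem 13.2]{GT} bounds $u$ in $C^{1,\beta}$ for some $\beta>0$, uniformly in $\tau$ and $\eps'$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, $\mathcal T$ has a fixed point.

The function $\Psi$ is Lipschitz uniformly in $\eps'$. So the fixed points are bounded in $C^{2,\beta}(M_L)$ and in $W^{3,q}_{loc}$. A subsequential limit as $\eps'\to0$ solves \eqref{pde} and satisfies the stated estimates.\qed

\end{document}
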